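# Locally compact Stone duality from two properties of covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice and Starling proved that "basic lattices" are exactly the bases of relatively compact open sets, closed under $\cap$ and $\cup$, of Hausdorff spaces. We give a short self-contained proof. It uses only three of their seven axioms, and it needs no distributivity, no interpolation and no prime filter theorem. One application of Zorn's lemma gives a covering formula, from which the order, the closures, compactness and the Hausdorff property are read off. The same argument proves their representation theorem for semilattices. We also prove the equivalence of categories and correct two definitions.

## 1. The theorem

Let $\prec$ be a transitive relation on a set $B$, with an element $0$ such that $0\prec x$ for all $x$. Write $x\le y$ if $z\prec x$ implies $z\prec y$. Write $x\perp y$ if no $z\ne0$ satisfies $z\prec x,y$. The definitions give
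$$x\prec y\ \Rightarrow\ x\le y,\qquad\qquad x\prec y\le z\ \Rightarrow\ x\prec z,$$
which we use without comment.

We always assume that $\le$ is a partial order with binary meets. Then $x\perp y$ if and only if $x\wedge y=0$. Indeed, if $x\perp y$, the only $z\prec x\wedge y$ is $0$, so $x\wedge y\le 0$. The converse is clear. Put $x^\perp=\{w:w\perp x\}$.

Following [1], $B$ is a *basic lattice* if $(B,\le)$ is a lattice and the following hold.

- **Cofinality:** for every $x$ there is $y$ with $x\prec y$.
- **Decomposition:** if $z\prec x\vee y$, then $z=x'\vee y'$ for some $x'\prec x$ and $y'\prec y$.
- **Complementation:** if $x\prec y\prec z$, then $w\vee y=z$ for some $w\perp x$.
- **Coinitiality:** for every $x\ne0$ there is $z\neq 0$ with $z\prec x$.
- **Interpolation:** if $x\prec y$, then $x\prec z\prec y$ for some $z$.
- **Multiplicativity:** if $x\prec x'$ and $y\prec y'$, then $x\wedge y\prec x'\wedge y'$.
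- **Additivity:** if $x\prec x'$ and $y\prec y'$, then $x\vee y\prec x'\vee y'$.

A *$\prec$-filter* is a nonempty subset of $B$ that is upward closed and downward directed for $\prec$. The *Stone space* $\widehat B$ is the set of maximal proper $\prec$-filters, with the topology generated by the sets $\widehat x=\{U:x\in U\}$.

A *relatively compact basis* is a basis of a Hausdorff space that contains $\emptyset$ and whose members have compact closure. It carries the relation $a\prec b\iff\overline a\subseteq b$. We call it a *lattice basis* if it is closed under $\cap$ and $\cup$.

The main theorem of [1] (Theorem 3.4 and Corollary 3.5) is the following.

**Theorem 1.**

**(a)** *If $B$ is a basic lattice, then $\widehat B$ is locally compact Hausdorff and $x\mapsto\widehat x$ is a bijection onto a lattice basis of $\widehat B$. Moreover,*
$$\widehat x\cap\widehat y=\widehat{x\wedge y},\qquad \widehat x\cup\widehat y=\widehat{x\vee y},\qquad \widehat x\cap\widehat y=\emptyset\iff x\perp y,$$
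$$\operatorname{cl}\widehat x\subseteq\widehat y\iff x\prec y,\qquad\qquad \operatorname{cl}\widehat x=\bigcap_{x\prec y}\widehat y .$$

**(b)** *Every lattice basis $B$ of a space $X$ is a basic lattice, and $p\mapsto B_p=\{b\in B:p\in b\}$ is a homeomorphism $X\to\widehat B$.*

### Previous proofs

The proof in [1] first derives distributivity and Riesz interpolation. It then compares two kinds of filters, proves three descriptions of maximal $\prec$-filters equivalent, and constructs an auxiliary filter to obtain compactness. The same route is extended to locally Hausdorff spaces in [2].

The shortest later routes known to me pass through two more general dualities.

- Bice [4] proves a prime filter theorem for round filters from a distributivity axiom. He obtains compact sets from sequences of interpolants, and then represents $\le$ and $\prec$. This gives a locally compact sober space. For Theorem 1 one must still prove the Hausdorff property, compute closures and identify the points.
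- Bice and Kubiś [5], following Wallman [8], take the points to be complements of maximal ideals. They work with "near" and "far" finite sets, a derived rather-below relation, subfitness, and a further condition for the Hausdorff property. Their approach is the closest to ours.

One can also invoke Hofmann–Lawson duality [7], as noted in [4], but that theorem already contains the construction of the points.

### What is new

The contribution is the proof. We isolate two properties of covers, (C1) and (C2) below. Each follows from the axioms in a few lines, and together they suffice for the whole representation.

1. Property (C1) makes the maximality of the points automatic. It yields one formula, $(*)$, that gives the existence of points, compactness, and the representation of both $\le$ and $\prec$. We need no preliminary results on distributivity, interpolation, subfitness or prime filters.
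2. The proof of (a) uses only Cofinality, Decomposition and Complementation. By (b), the other four axioms are therefore redundant.
3. The construction does not use joins. It therefore also proves the semilattice theorem of [1] (Section 4), without the frame of saturated sets built in [1, §5] or the selection principle used for its generalization in [3].

Several ingredients are borrowed. Describing points through non-covers goes back to Wallman [8]; see also [6]. Property (C1) and its proof extend the rather-below characterization in [1, Proposition 1.3] from elements to subsets. The Zorn step imitates the classical proof that a proper modular ideal of a ring lies in a maximal ideal, and a related maximal ideal is chosen in [5]. Section 2.3 is standard topology, as in [1, Propositions 1.2 and 3.2]. No result of these papers is assumed. The separate zero-dimensional theory of tight spectra in [1, §§6–8] is not treated here.

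## 2. Proof of Theorem 1

### 2.1. Two properties of covers

In a space, a family of open sets covers $\overline x$ exactly when it covers the whole space after the open sets disjoint from $x$ are added. We begin with the algebraic form of this observation.

Let $B$ be a lattice satisfying Cofinality, Decomposition and Complementation. For $C\subseteq B$, write $x\lhd C$ if $x\prec\bigvee F$ for some finite $F\subseteq C$, where $\bigvee\emptyset=0$. Call $C$ a *cover* if $x\lhd C$ for all $x$. Clearly:

**(C0)** $x\lhd C$ if and only if $x\lhd F$ for some finite $F\subseteq C$; and $x\lhd\{y\}$ if and only if $x\prec y$.

**Lemma 2.** *The following hold.*

**(C1)** *$x\lhd C$ if and only if $C\cup x^\perp$ is a cover.*

**(C2)** *If $C\cup\{x\}$ and $C\cup\{y\}$ are covers, then so is $C\cup\{z:z\le x,\ z\prec y\}$.*

*Proof.* By Cofinality, a set is a cover as soon as every $t\in B$ is $\le$ a finite join of its members.

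(C1) Let $x\prec y$, where $y$ is a finite join from $C$, and choose $y'$ with $y\prec y'$. For any $t$ we have $x\prec y\prec y'\vee t$. Complementation gives $w\perp x$ with $t\le w\vee y$. So $C\cup x^\perp$ is a cover.

Conversely, suppose $x\prec w\vee y$ with $w\perp x$. Decomposition gives $x=w'\vee y'$ with $y'\prec y$ and $w'\le w\wedge x=0$. Hence $x\prec y$. So the members of $x^\perp$ can be deleted, one at a time, from a join witnessing $x\lhd C\cup x^\perp$.

(C2) Given $t$, we have $t\prec c\vee x$ for a finite join $c$ from $C$. Decomposition gives $x'\prec x$ with $t\le c\vee x'$. Likewise $x'\prec d\vee y$ for a finite join $d$ from $C$, so $x'=d'\vee z$ with $d'\prec d$ and $z\prec y$. Then $z\le x$ and $t\le c\vee d\vee z$. ∎

### 2.2. The space

**Proposition 3.** *Let $B$ be a meet semilattice as in Section 1. Let $\lhd$ be any relation satisfying (C0), (C1) and (C2), with covers defined from $\lhd$ as above. Then there is an order isomorphism $x\mapsto O_x$ onto a relatively compact basis of a Hausdorff space $X$, such that $O_{x\wedge y}=O_x\cap O_y$ and*
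$$\overline{O_x}\subseteq\bigcup_{c\in C}O_c\iff x\lhd C.$$

*Proof.* Let $X$ be the set of maximal non-covers $M\subseteq B$. Put
$$O_x=\{M\in X:x\notin M\},\qquad K_x=\{M\in X:x^\perp\subseteq M\}=X\setminus\bigcup_{w\perp x}O_w .$$

*Step 1: the covering formula.* We claim that
$$K_x\subseteq\bigcup_{c\in C}O_c\iff x\lhd C.\tag{$*$}$$
The left side fails exactly when $C\cup x^\perp$ lies in a maximal non-cover. By (C1), the right side fails exactly when $C\cup x^\perp$ is a non-cover. So it suffices to extend any non-cover containing $x^\perp$ to a maximal one. By (C1), a set $D\supseteq x^\perp$ is a non-cover exactly when $x\lhd D$ fails. By (C0), this condition is preserved by unions of chains, so Zorn's lemma applies.

*Step 2: the order.* Since $0$ belongs to every $x^\perp$, (C1) shows that adding $0$ to a non-cover leaves a non-cover. Hence $O_0=\emptyset$.

If $M\in O_x\cap O_y$, then $M\cup\{x\}$ and $M\cup\{y\}$ are covers, by maximality. As $M$ is not a cover, (C2) gives
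$$O_x\cap O_y\subseteq\bigcup\{O_z:z\le x,\ z\prec y\}.\tag{1}$$
When $y\perp x$, the only such $z$ is $0$. Therefore $O_x\subseteq K_x$. By $(*)$, it follows that $z\prec y$ implies $O_z\subseteq K_z\subseteq O_y$. Together with (1) for $x=y$, this gives
$$O_y=\bigcup_{z\prec y}O_z.\tag{2}$$
Thus $x\le y$ implies $O_x\subseteq O_y$. Conversely, if $O_x\subseteq O_y$ and $z\prec x$, then $K_z\subseteq O_y$, so $z\prec y$ by $(*)$. Hence $x\mapsto O_x$ is an order embedding, and (1) gives $O_x\cap O_y=O_{x\wedge y}$.

*Step 3: the topology.* The sets $O_x$ cover $X$, because the complement of their union is $K_0\subseteq O_0=\emptyset$. So they form a basis of a topology.

By Step 2, $O_w$ misses $O_x$ exactly when $w\perp x$. Hence $K_x=\overline{O_x}$. This set is compact by $(*)$ and (C0).

Finally, let $M\ne N$ in $X$. By maximality there is $y\in N\setminus M$. By (2), $M\in O_z$ for some $z\prec y$, while $N\notin O_y\supseteq\overline{O_z}$. So $X$ is Hausdorff. ∎

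### 2.3. Proof of (b)

Let $B$ be a relatively compact basis of $X$. Then $X$ is locally compact Hausdorff, hence regular. So every open set $W$ is the union of those $b\in B$ with $\overline b\subseteq W$. In particular, $\le$ is inclusion and Coinitiality holds.

**Lemma 4.** *For any relatively compact basis $B$ of $X$, every proper $\prec$-filter lies in some $B_p$. The map $p\mapsto B_p$ is a homeomorphism $X\to\widehat B$ carrying each $b$ onto $\widehat b$.*

*Proof.* A proper $\prec$-filter $U$ omits $\emptyset$. So the compact closures of its members have the finite intersection property, and they share a point $p$. Every member of $U$ contains the closure of a member, so $U\subseteq B_p$.

Each $B_p$ is itself a proper $\prec$-filter, and $B_p\subseteq B_q$ forces $p=q$. Hence $p\mapsto B_p$ is a bijection onto $\widehat B$. It carries $b$ onto $\widehat b$ by definition, so it is a homeomorphism. ∎

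Now let $B$ be a lattice basis. Taking the union of a finite subcover gives:

**(S1)** If $K\subseteq W$ with $K$ compact and $W$ open, then $K\subseteq b\subseteq\overline b\subseteq W$ for some $b\in B$.

This has the following consequence.

**(S2)** If $a\in B$ and $\overline a\subseteq W\cup W'$ with $W,W'$ open, then $a=b\cup b'$ for some $b,b'\in B$ with $\overline b\subseteq W$ and $\overline{b'}\subseteq W'$.

Indeed, apply (S1) to $\overline a\setminus W'\subseteq W$ to get $c$, and then to $\overline a\setminus c\subseteq W'$ to get $c'$. Take $b=a\cap c$ and $b'=a\cap c'$.

Multiplicativity and Additivity are immediate. Cofinality and Interpolation follow from (S1), and Decomposition from (S2). For Complementation, let $x\prec y\prec z$. Apply (S1) to $\overline z\setminus y\subseteq X\setminus\overline x$ to get $b$, and take $w=b\cap z$. Together with Lemma 4, this proves (b). ∎

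### 2.4. Proof of (a)

By Lemma 2 and Proposition 3, $x\mapsto O_x$ is an isomorphism, for both $\le$ and $\prec$, onto a relatively compact basis of a Hausdorff space $X$. Lemma 4 identifies $X$ with $\widehat B$ and $O_x$ with $\widehat x$. Only the formulas for unions and closures remain.

If $z\prec x\vee y$, then $z\lhd\{x,y\}$, so $O_z\subseteq O_x\cup O_y$. By (2) and monotonicity, $O_{x\vee y}=O_x\cup O_y$.

The basis is therefore a lattice basis. If $p\notin\overline{O_x}$, then (S1) with $W=X\setminus\{p\}$ gives $y$ with $x\prec y$ and $p\notin O_y$. Hence $\overline{O_x}=\bigcap_{x\prec y}O_y$. ∎

This completes the proof of Theorem 1. The remaining sections treat its two extensions in [1].

## 3. The equivalence of categories

An *interpolator* between basic lattices $A$ and $B$ [1, Definition 4.1] is a relation ${\sqsubset}\subseteq A\times B$ with the following properties.

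- **(I1)** $0\sqsubset b$ for all $b$, and every $a$ satisfies $a\sqsubset b$ for some $b$.
- **(I2)** If $a\sqsubset b$, then $a\prec a'\sqsubset b$ and $a\sqsubset b'\prec b$ for some $a',b'$.
- **(I3)** If $a\sqsubset b$ and $a'\sqsubset b'$, then $a\wedge a'\sqsubset b\wedge b'$ and $a\vee a'\sqsubset b\vee b'$.
- **(I4)** If $a\sqsubset b_1\vee b_2$, then $a=a_1\vee a_2$ for some $a_1\sqsubset b_1$ and $a_2\sqsubset b_2$.

We also require:

- **(I5)** If $a\sqsubset0$, then $a=0$.

Condition (I5) is missing from [1] but appears in [4]. It cannot be dropped. The full relation $A\times B$ always satisfies (I1)–(I4), whereas there is no map from a point to the empty space.

**Theorem 5** ([1, Theorem 4.3], with (I5)). *Basic lattices and interpolators, under composition of relations, form a category equivalent to that of locally compact Hausdorff spaces and continuous maps.*

*Proof.* Every locally compact Hausdorff space has a lattice basis, namely all its relatively compact open sets. By Theorem 1, we may take $A$ and $B$ to be lattice bases of spaces $X$ and $Y$. For continuous $f:X\to Y$, define
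$$a\sqsubset_f b\iff f(\overline a)\subseteq b.$$
Then (I1) and (I2) follow from (S1), (I4) follows from (S2), and (I3) and (I5) are clear. The identity map gives $\prec$. Applying (S1) to $f(\overline a)\subseteq g^{-1}(c)$ shows that $\sqsubset_{g\circ f}$ is the composite of $\sqsubset_f$ and $\sqsubset_g$. Also $\sqsubset_f$ determines $f$, since $f^{-1}(b)=\bigcup\{a:a\sqsubset_f b\}$.

It remains to show that every interpolator $\sqsubset$ equals some $\sqsubset_f$. First,
$$a'\le a\sqsubset b\le b'\ \Rightarrow\ a'\sqsubset b'.\tag{3}$$
Indeed, choose $c$ with $a'\sqsubset c$. Then $a'=(a'\wedge a)\vee0\sqsubset(c\wedge b)\vee b'=b'$.

For $p\in X$, let $U=\{b:p\in a\sqsubset b\text{ for some }a\}$. By (I1)–(I3), (I5) and (3), this is a proper $\prec$-filter. By Lemma 4, $U\subseteq B_q$ for some $q\in Y$.

In fact $U=B_q$. Given $b\in B_q$, pick $t\in U$. Applying (S1) to $\overline t\setminus b\subseteq Y\setminus\{q\}$ gives $w\notin B_q$ with $t\subseteq b\cup w$. Then $b\cup w\in U$ by (3). Since $w\notin U$, (I4) gives $b\in U$.

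Put $f(p)=q$. Then $f^{-1}(b)=\bigcup\{a:a\sqsubset b\}$, so $f$ is continuous. If $a\sqsubset b$, then $\overline a\subseteq f^{-1}(b)$ by (I2). Conversely, if $\overline a\subseteq f^{-1}(b)$, then compactness, (I1) and (I3) give $a'$ with $a\subseteq a'\sqsubset b$. So $a\sqsubset b$ by (3). ∎

## 4. Semilattices

Now let $B$ be only a meet semilattice. For $C\subseteq B$, put
$$C^\succ=\{v:v\prec c\text{ for some }c\in C\},\qquad C^\perp=\{w:w\perp c\text{ for all }c\in C\}.$$
In this section we use the relation from [1, §5]:
$$x\lhd C\iff F^\perp\subseteq x^\perp\text{ for some finite }F\subseteq C^\succ.$$
Call such an $F$ a *witness*. The inclusion $F^\perp\subseteq x^\perp$ says exactly that no nonzero $v\prec x$ lies in $F^\perp$, which is how [1] phrases it. Covers are defined from $\lhd$ as before. Consider three conditions.

- **($\theta$)** If $x\lhd\{y\}$, then $x\prec y$.
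- **($\phi$)** If $x\prec y$, then $x\lhd\{y\}^\succ$.
- **($\psi$)** If $x\prec y$, then $\{y\}\cup x^\perp$ is a cover.

Condition ($\theta$) restates the sentences $\theta_n$ of [1], and ($\phi$) restates omission of the type $(\phi_n)$. Omission of the type $(\psi_n)$ of [1] is ($\psi$) with an extra demand: the witnesses must consist of a *single* $y'\prec y$ together with members of $(x^\perp)^\succ$. So every basic semilattice in the sense of [1, Definition 5.1] satisfies our conditions. The extra demand must be dropped for the converse to hold, as Remark 7 shows. Allowing $y_1',\dots,y_n'\prec y$ in $\psi_n$ gives exactly ($\psi$).

**Theorem 6** ([1, Corollary 5.8], corrected). *$(B,\prec)$ is isomorphic to a $\cap$-closed relatively compact basis if and only if it satisfies Multiplicativity, ($\theta$), ($\phi$) and ($\psi$). The space is then homeomorphic to $\widehat B$.*

*Proof.* In such a basis, $F^\perp\subseteq x^\perp$ means $x\subseteq\overline{\bigcup F}$, and $\bigcup C^\succ=\bigcup C$. By compactness, $x\lhd C$ therefore means $\overline x\subseteq\bigcup C$. The four conditions follow, using $\bigcup x^\perp=X\setminus\overline x$ for ($\psi$). The last assertion is Lemma 4.

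For the converse, we check the hypotheses of Proposition 3. Property (C0) follows from the definition and ($\theta$). Let $C$ and $D$ be covers. Then the following are also covers.

1. *Any set $E$ such that each member of $C$ is $\le$ a member of $E$.* Indeed, $C^\succ\subseteq E^\succ$.
2. *The set $C^\succ$.* Let $F$ witness $t\lhd C$. By ($\phi$), each $f\in F$ satisfies $f\lhd C^\succ$. The union of their witnesses is a witness for $t\lhd C^\succ$.
3. *The set $C\wedge D=\{c\wedge d:c\in C,\ d\in D\}$.* Let $F$ and $G$ witness $t\lhd C$ and $t\lhd D$. Multiplicativity gives $F\wedge G\subseteq(C\wedge D)^\succ$. If $u\wedge t\ne0$, then $u\wedge t\wedge f\ne0$ for some $f\in F$, and then $u\wedge t\wedge f\wedge g\ne0$ for some $g\in G$. So $F\wedge G$ is a witness.

For (C2), the set $\big((C\cup\{x\})\wedge(C\cup\{y\})\big)^\succ$ is a cover by items 2 and 3. Each of its members is $\le$ a member of $C$ or is $\prec x\wedge y$. Now apply item 1.

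For (C1), let $F$ witness $x\lhd C$. If $F=\emptyset$, then $x^\perp=B$, which is a cover by ($\psi$) applied to $0\prec0$. Otherwise, each $C\cup f^\perp$ with $f\in F$ is a cover by ($\psi$), and so is their meet by item 3. Each member of this meet is $\le$ a member of $C$ or lies in $F^\perp\subseteq x^\perp$. By item 1, $C\cup x^\perp$ is a cover.

Conversely, let $F$ witness $x\lhd C\cup x^\perp$, and put $G=F\setminus x^\perp\subseteq C^\succ$. If $u\in G^\perp$, then $u\wedge x\in F^\perp\subseteq x^\perp$, so $u\wedge x=0$. Thus $G$ witnesses $x\lhd C$. ∎

**Remark 7.** The type $(\psi_n)$ as printed in [1] can be realized in a $\cap$-closed basis. In $\mathbb R$, take $\emptyset$, the open intervals of length at most $1$, and the intervals $x=(0,10)$ and $y=(-1,11)$. Then $x\prec y$.

For finite $V\subseteq(x^\perp)^\succ$, the set $\overline{\bigcup V}$ misses $[0,10]$. So $y\setminus\overline{\bigcup V}$ contains an interval of length greater than $10$. Every $y'\prec y$ has length at most $10$. Hence no set $\{y'\}\cup V$ witnesses $y\lhd\{y\}\cup x^\perp$, and $\psi_n(x,y,y)$ holds for all $n$.
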